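\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LY}{\mathfrak{L}(Y)}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\begin{titlepage}
\begin{center}
{\LARGE HOPF ALGEBRA PRIMITIVES, HALL TREES\\[6pt] AND CONNECTED GREEN FUNCTIONS}\\[18pt]
Claude. Autonomous unpublished manuscript
\end{center}
\begin{abstract}
The free propagator and the interaction of a perturbative quantum field theory
generate a Lie algebra. Rosenbaum, Vergara and Quevedo proposed that the
connected functionals belong to it, and are therefore Hopf primitives given by
Hall trees. We find the exact range of validity of this statement. In the
$\varphi^d$ theory, $d\geq3$, the connected function with $k$ vertices, $L$
loops and $E$ legs is the value of a Lie polynomial in the two generators if and
only if $k=1$, or $L=0$, or $E\leq\gcd(d,2)$. One additional generator removes
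all the exceptions, and the resulting primitives obey an explicit recursion
which uses only Lie brackets and a grading. We also determine all the linear
relations among Hall trees that hold for an arbitrary interaction. This proves
the conjecture of McLachlan and Murua that Euclidean mechanical systems, and
Schr\"odinger operators, satisfy no common Lie identities beyond those of the
Lie algebra of classical mechanics.
\end{abstract}
\end{titlepage}

\section{Introduction}

Hopf algebras enter perturbative quantum field theory at two stages. The better
known one is renormalization, where they organize the subtraction of
subdivergences from given Feynman diagrams \cite{kreimer,ck}. The other comes
earlier, when the diagrams are generated from the Lagrangian. The generating
functional of a scalar theory has the form $e^{\lambda V}e^{Z}$, with $Z$
quadratic in the current and $V$ a differential operator, and one may ask how
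much of the theory is contained in the Lie algebra of these two operators.
Rosenbaum, Vergara and Quevedo \cite{rvq} stated that the functional $\psi_k$,
which sums the connected diagrams with $k$ vertices, is a Lie polynomial in $V$
and $Z$. It would then be a primitive of the free Hopf algebra on two letters
and a linear combination of Hall trees. They also observed that each Hall tree
yields a sum of diagrams with fixed numbers of vertices, legs and loops.\\

Connected diagrams can be generated recursively by functional differential
equations \cite{kleinert}, or by the Hopf algebra of field operators
\cite{mo}. More recently the logarithm of the evolution operator, which is a Lie
series, has been expanded in connected diagrams \cite{brand}, and its
coefficients are now known in closed form at all loop orders \cite{guo}. These
results do not decide whether $\psi_k$ is a Lie polynomial, because taking a
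logarithm does not commute with acting on the vacuum. The argument of \cite{rvq}
does not decide it either. There the inner commutators are applied to the
constant function $1$ before the outer ones are formed, and this is not an
operation of the Lie algebra.\\

A second question left open by \cite{rvq} is when different combinations of Hall
trees give the same sum of diagrams. After a Fourier transformation $Z$ is a
Laplacian and $V$ a potential, and in this form the question has been studied in
numerical analysis. McLachlan and Murua \cite{mm}, correcting earlier work
\cite{mr}, described the Lie algebra defined by the relations that follow from
counting powers of the momentum. They showed that there are no further relations
if the kinetic energy may depend arbitrarily on the position. They conjectured
that the same is true for the Euclidean kinetic energy
\cite[Conjecture 1]{mm}. This is the case needed in field theory, and as far as
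we know it has remained open.\\

Here we answer both questions. First we prove the conjecture of McLachlan and
Murua, and deduce all the relations among Hall trees that hold for an arbitrary
interaction (Result I). Next we show that every $\psi_k$ of the $\varphi^d$
theory is the value of an explicit Hopf primitive once a letter for the external
source is added to the alphabet, and we extend this to all polynomial
interactions (Result II). Lastly we determine exactly which connected functions
can be obtained without the extra letter (Result III). For $\varphi^4$ these are
the one-vertex terms, the tree diagrams, the vacuum energy and the two-point
function, and no others. Thus the two-letter statement of \cite{rvq} fails for
the full $\psi_k$ whenever $k\geq2$, and Result II takes its place.\\

The plan of the paper is the following. Section 2 starts with the perturbative
expansion in a regularized setting. In subsection 2.1 we compute the diagrams of
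a Lie polynomial and find the relations among Hall trees. In subsection 2.2 we
construct the primitives, prove the classification and work out the $\varphi^4$
theory at low order. Section 3 discusses some consequences and the problems that
remain.

\section{Lie Polynomials in Perturbative Quantum Field Theory}

We regularize by keeping finitely many degrees of freedom. A \emph{model}
consists of an integer $N\geq1$, a positive definite symmetric $N\times N$ matrix
$C$ (the propagator) and a polynomial $U$ on $\R^N$ (the interaction). It is
\emph{local} if $U(q)=\sum_{\mu=1}^N v(q_\mu)$, and it is a \emph{$\varphi^d$
model} if moreover $v(q)=q^d/d!$. On polynomials in the current $J\in\R^N$ we
have the operators
\begin{equation}
Z=\tfrac12\,J\cdot CJ,\qquad V=U(\partial),\qquad \partial=\partial/\partial J .
\end{equation}
We write $P\cdot1$ for the result of applying an operator $P$ to the constant
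function, and call it the \emph{value} of $P$. If $d\gamma_C$ is the Gaussian
measure of covariance $C$, then as formal series in $\lambda$
\begin{equation}
W[J]=\int d\gamma_C(\varphi)\,e^{\lambda U(\varphi)+J\cdot\varphi}
=e^{\lambda V}e^{Z}\cdot1,\qquad
\ln W[J]=Z+\sum_{k\geq1}\lambda^k\psi_k[J]. \label{W}
\end{equation}
The derivatives of $\psi_k$ at $J=0$ are the connected Green functions with $k$
vertices. Our two operators differ from those of \cite{rvq} by constant factors,
which play no role in what follows.

Put $[a,b]_0=a$ and $[a,b]_{i+1}=[[a,b]_i,b]$, and define
\begin{equation}
V_i=\frac1{i!}[V,Z]_i,\qquad
V(t)=\sum_{i\geq0}t^iV_i=e^{-tZ}Ve^{tZ}=U(\partial+tCJ). \label{Vt}
\end{equation}
The operator $V_i$ vanishes for $i>\deg U$, and (\ref{W}) becomes
\begin{equation}
\sum_{k\geq1}\lambda^k\psi_k[J]=\ln\big(e^{\lambda U(\partial+CJ)}\cdot1\big).
\label{psi}
\end{equation}

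\subsection{The Algebra of Hall Trees}

Let $\R\langle Y\rangle$ be the free associative algebra on the alphabet
$Y=\{V,Z\}$, with the coproduct $\Delta$ for which both letters are primitive.
Its primitives are exactly the elements of the free Lie algebra $\LY$. Lie
monomials are drawn as binary trees with letters on the leaves, and the trees of
any Hall set form a basis of $\LY$ \cite{reut}. Every model is a representation
of $\R\langle Y\rangle$.

\subsubsection{The Feynman Diagrams of a Lie Polynomial}

We encode a diagram on the vertices $1,\dots,k$ as a monomial in commuting
variables $x_{ab}=x_{ba}$ and $y_a$,
\begin{equation}
G=\prod_{a\leq b}x_{ab}^{r_{ab}}\prod_a y_a^{\ell_a}.
\end{equation}
It has $r_{ab}$ lines between $a$ and $b$, $r_{aa}$ lines from $a$ to itself and
$\ell_a$ external legs at $a$. The valence of $a$ is
$d_a=\ell_a+2r_{aa}+\sum_{b\neq a}r_{ab}$. We set
$s(G)=\prod_{a\leq b}r_{ab}!\,\prod_a2^{r_{aa}}\ell_a!$, and define the amplitude
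\begin{equation}
A_G=\prod_{a\leq b}(\nabla_a\cdot C\nabla_b)^{r_{ab}}
\prod_a(J\cdot C\nabla_a)^{\ell_a}\;U(q^1)\cdots U(q^k)\Big|_{q^1=\dots=q^k=0},
\end{equation}
where $\nabla_a$ is the gradient in $q^a\in\R^N$. For each permutation $\sigma$
of the vertices let $w_\sigma$ be the homomorphism of polynomial rings
\begin{equation}
w_\sigma(y_a)=t_{\sigma(a)},\qquad w_\sigma(x_{ab})=t_{\max(\sigma(a),\sigma(b))}.
\label{w}
\end{equation}

From $e^{\kappa\cdot(\partial+tCJ)}
=e^{t\kappa\cdot C\kappa/2}\,e^{t\kappa\cdot CJ}\,e^{\kappa\cdot\partial}$ we get
\begin{multline*}
e^{\kappa_1\cdot(\partial+t_1CJ)}\cdots e^{\kappa_k\cdot(\partial+t_kCJ)}\cdot1\\
=\exp\Big(\sum_at_a\,\kappa_a\cdot CJ+\frac12\sum_at_a\,\kappa_a\cdot C\kappa_a
+\sum_{a<b}t_b\,\kappa_a\cdot C\kappa_b\Big).
\end{multline*}
Replace $\kappa_a$ by $\nabla_a$ and let it act on $U(q^a)$ at $q^a=0$. Taylor's
formula then gives Wick's theorem in the form
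\begin{equation}
V(t_1)\cdots V(t_k)\cdot1=\sum_G w_{\rm id}(G)\,\frac{A_G}{s(G)}. \label{wick}
\end{equation}
Now set all $t_a=1$. Since $A_G/s(G)$ factorizes over connected components,
(\ref{psi}) and the exponential formula yield the familiar expansion
\begin{equation}
\psi_k=\frac1{k!}\sum_G\chi(G)\,\frac{A_G}{s(G)}, \label{conn}
\end{equation}
where $\chi(G)$ is $1$ if $G$ is connected and $0$ otherwise.

There is a similar expansion for any $P\in\LY$ containing the letter $V$ exactly
$k\geq1$ times. The Lie subalgebra generated by the $V_i$ is stable under the
bracket with $Z$, so we can write
$P=\sum p_{i_1\dots i_k}V_{i_1}\cdots V_{i_k}$. Let $\phi_P$ be the linear form
which sends $t_1^{i_1}\cdots t_k^{i_k}$ to $p_{i_1\dots i_k}$. Applying it to
(\ref{wick}) and averaging over the labellings of the vertices, we obtain
\begin{equation}
P\cdot1=\frac1{k!}\sum_Gc_P(G)\,\frac{A_G}{s(G)},\qquad
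c_P(G)=\sum_\sigma\phi_P\big(w_\sigma(G)\big). \label{cP}
\end{equation}
Only finitely many $c_P(G)$ are nonzero. They depend neither on the model nor on
the labelling of $G$. We extend $c_P$ and $\chi$ linearly to combinations of
diagrams.\\

To compare such expansions we use a standard argument. In a local model, with
$u=CJ$,
\begin{equation}
A_G=\prod_av^{(d_a)}(0)\sum_{\mu_1,\dots,\mu_k}\;
\prod_{a\leq b}C_{\mu_a\mu_b}^{r_{ab}}\prod_au_{\mu_a}^{\ell_a}. \label{local}
\end{equation}
The pair $(C,u)$ ranges over an open set, so its entries may be treated as
indeterminates. Let $N\geq k$, and consider a nontrivial combination of
non-isomorphic $k$-vertex diagrams whose prefactors in (\ref{local}) are nonzero.
Choose in it a diagram $G$ with the largest number $k'$ of vertices of positive
valence. The term $\mu_a=a$ of $A_G$ is a monomial involving $k'$ different
indices. Another diagram of the combination could produce this monomial only by
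assigning those indices bijectively to its vertices of positive valence, and it
would then be isomorphic to $G$. Hence the monomial cannot cancel:

\begin{itemize}
\item[$(\ast)$] \emph{If $N\geq k$, non-isomorphic $k$-vertex diagrams with
$\prod_av^{(d_a)}(0)\neq0$ have linearly independent amplitudes, as functions of
$C$ and $J$.}
\end{itemize}

\subsubsection{The Identities of Euclidean Mechanics}

We first find the relations in the classical limit. It is essential for the
argument to allow several potentials. Let $\mathfrak F$ be the free Lie algebra
on $Z$ and letters $B_1=V,B_2,B_3,\dots$. We say that a monomial with $m$ letters
$Z$ and $k$ letters $B_i$ has \emph{$k$ vertices} and \emph{degree} $m-k+1$. Thus
\begin{equation}
\deg Z=2,\qquad \deg B_i=0,\qquad \deg[a,b]=\deg a+\deg b-1 .
\end{equation}
Let $\M$ be the quotient of $\mathfrak F$ by the ideal generated by the monomials
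of negative degree. It is graded by the number of occurrences of each letter, and
\emph{homogeneous} will refer to this grading. Elements of degree zero commute in
$\M$, and linear substitutions of the letters $B_i$ are well defined on $\M$.

Let $\I$ be the ideal of $\LY$ generated by its own monomials of negative degree.
The simplest of these is $[V,[V,[V,Z]]]$. The substitution $B_2=B_3=\dots=0$
shows that $\LY/\I$ embeds in $\M$. A smallest subtree of negative degree is a
bracket of two trees of degree zero, so $\LY/\I$ is the \emph{Lie algebra of
classical mechanics} of \cite{mm}.

A \emph{Euclidean system} $S$ is a choice of $N$ and of polynomials
$U_1,U_2,\dots$ on $\R^N$. It defines a Lie homomorphism $P\mapsto P^S(q,p)$ by
\begin{equation}
Z^S=\tfrac12\,p\cdot p,\qquad B_i^S=U_i(q),\qquad
\{f,g\}=\nabla_qf\cdot\nabla_pg-\nabla_pf\cdot\nabla_qg .
\end{equation}
A monomial of degree $n$ is mapped to a homogeneous polynomial of degree $n$ in
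$p$, which is zero if $n<0$. So $P^S$ is defined for $P\in\M$. The direct sum
$S\oplus S'$ of two systems has the potentials $U_i(q)+U_i'(q')$. Since functions
of separate variables Poisson commute,
\begin{equation}
P^{S\oplus S'}=P^S(q,p)+P^{S'}(q',p'). \label{sum}
\end{equation}

Call $P\in\M$ \emph{null} if $P^S=0$ for all $S$. By rescaling the $U_i$ and $p$
we see that the homogeneous components of a null element are null. We shall prove
that a homogeneous null element is zero, by induction on its number $k$ of
vertices. For $k=0$ it is a multiple of $Z$, and the claim is clear. Let then
$P$ be homogeneous and null with $k\geq1$ vertices, and assume the claim for
fewer vertices.\\

The first step is to single out one vertex. Let $B$ be a potential letter which
occurs $n\geq1$ times in $P$, and $B'$ one which does not occur. Let $\tilde P$
be the coefficient of $\epsilon$ after the substitution $B\to B+\epsilon B'$.
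Then $\tilde P$ is null and linear in $B'$, and setting $B'=B$ in it gives $nP$.
It suffices to show that $\tilde P=0$.

Let $\M'$ be the subalgebra of $\M$ generated by the letters other than $B'$. By
antisymmetry, a monomial linear in $B'$ equals $\pm\ad a_1\cdots\ad a_l\,B'$ with
$a_i\in\M'$. So $\tilde P$ results from acting on $B'$ with an element of the
enveloping algebra of $\M'$ that has $k-1$ vertices. (This passage to an
enveloping algebra is a common device in the theory of operads \cite{khor,du}.)
Choose an ordered homogeneous basis of $\M'$ in which the elements of degree zero
come last, and apply the Poincar\'e-Birkhoff-Witt theorem. An ordered product
whose last factor has degree zero annihilates $B'$. Therefore
\begin{equation}
\tilde P=\sum_\alpha\beta_\alpha\,(\ad h_1)^{\alpha_1}\cdots(\ad h_s)^{\alpha_s}B',
\label{pbw}
\end{equation}
where $h_1,\dots,h_s\in\M'$ are linearly independent and homogeneous, have
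positive degree, and have fewer than $k$ vertices.\\

The second step is to find a system $S$ and a point $z=(q_0,p_0)$ at which the
vectors
\begin{equation}
\eta_i=\nabla_ph_i^S(z)\in\R^N,\qquad i=1,\dots,s,
\end{equation}
are linearly independent. Let $R(S,z)\subset\R^s$ be the space of linear
relations among them, and choose $(S,z)$ so that its dimension is minimal.
Suppose it contains some $b\neq0$. The element $h=\sum b_ih_i$ is nonzero, so by
the induction hypothesis $h^{S'}\neq0$ for some $S'$. Because the $h_i$ have
positive degree, $h^{S'}$ vanishes at $p=0$, and so $\nabla_ph^{S'}(z')\neq0$ at
some point $z'$. By (\ref{sum}),
\[
R\big(S\oplus S',(z,z')\big)=R(S,z)\cap R(S',z').
\]
This space does not contain $b$, which contradicts minimality. Hence
$R(S,z)=0$.\\

For the last step suppose that some $\beta_\alpha$ in (\ref{pbw}) is nonzero, and
let $r$ be the largest value of $|\alpha|=\sum\alpha_i$ for which this happens.
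The $h_i$ do not contain $B'$. Without changing the $\eta_i$ we may therefore
take the potential of $B'$ in $S$ to be
\[
\frac1{r!}\big(\xi\cdot(q-q_0)\big)^r,\qquad \xi\in\R^N .
\]
Each $\{h_i^S,\,\cdot\,\}$ is a derivation, and
$\{h_i^S,\xi\cdot q\}(z)=-\xi\cdot\eta_i$. A term of (\ref{pbw}) survives at $z$
only if each of the $r$ linear factors is differentiated. Thus
\begin{equation}
\tilde P^S(z)=(-1)^r\sum_{|\alpha|=r}\beta_\alpha\prod_{i=1}^s(\xi\cdot\eta_i)^{\alpha_i}.
\end{equation}
Since the $\eta_i$ are independent, the numbers $\xi\cdot\eta_i$ can be given
arbitrary values. The right side is then nonzero for some $\xi$, although
$\tilde P$ is null. This contradiction shows that $\tilde P=0$ and completes the
induction:
\begin{equation}
P\in\M,\quad P^S=0\ \text{ for every Euclidean system } S
\quad\Longrightarrow\quad P=0. \label{free}
\end{equation}

\subsubsection{The Hopf Algebra Generated by $V$ and $Z$}

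We return to operators. Write them with all $J$'s to the left of all
$\partial$'s, and form their symbols by replacing $\partial$ by $q$ and $J$ by
$p$. If two operators have degrees at most $m$ and $n$ in $J$, their commutator
has degree at most $m+n-1$. Its symbol in that degree is the Poisson bracket of
their symbols in degrees $m$ and $n$. It follows that $\I$ acts as zero in every
model. It also follows that, when $C$ is the identity matrix and $P\in\LY$ has
degree $n$, the part of $P\cdot1$ of degree $n$ in $J$ is $P^S(0,J)$, where $S$
has the potential $U$.

Conversely, suppose that $P\cdot1=0$ in all local models. By rescaling $v$ and
$C$ we may take $P$ homogeneous, and we may assume that it contains $V$. Apply
$(\ast)$ to (\ref{cP}), with a polynomial $v$ for which $v^{(i)}(0)\neq0$ up to a
sufficiently high order. This gives $c_P=0$. By (\ref{cP}) again, $P\cdot1=0$ in
all models, local or not. Hence $P^S(0,p)=0$ for every polynomial $U$, and
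replacing $U(q)$ by $U(q+q_0)$ shows that $P$ is null. Together with (\ref{free})
this proves\\

\noindent\textbf{Result I.} \emph{For $P\in\LY$ the following are equivalent:}
\begin{itemize}
\item[(a)] \emph{$P\in\I$;}
\item[(b)] \emph{$P$ is the zero operator in every model;}
\item[(c)] \emph{$P\cdot1=0$ in every local model;}
\item[(d)] \emph{$P$ vanishes when evaluated with Poisson brackets on
$Z=\frac12p\cdot p$ and $V=U(q)$, for all $N$ and all polynomials $U$.}
\hfill$\square$
\end{itemize}

The implication from (d) to (a) proves Conjecture 1 of \cite{mm}. The isomorphism
$\partial\mapsto q$, $J\mapsto-\nabla_q$ turns (b) into the corresponding
statement for the Laplacian and a potential.

McLachlan and Murua construct a Hall set whose trees without a subtree of negative
degree form a basis of $\LY/\I$ \cite[Theorem 1 and \S2.3]{mm}. They also find
that the number of these trees grows with the number of leaves at the exponential
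rate $1.8249\ldots$, compared with $2$ for all Hall trees. By Result I, these
trees give linearly independent sums of Feynman diagrams, while every other tree
of that Hall set gives zero.\\

The associative identities follow as well. Let $\mathcal H$ be the enveloping
Hopf algebra of $\LY/\I$. In the direct sum of two models an element
$a\in\mathcal H$ acts as $\Delta a$ on the tensor product of their polynomial
spaces. Suppose that some $a\neq0$ acts as zero in all models. By rescaling we can
take it homogeneous, and we choose its length $n\geq1$ minimal. Then
$\Delta a-a\otimes1-1\otimes a$ lies in $\mathcal H_{<n}\otimes\mathcal H_{<n}$
and vanishes in all pairs of models. By minimality the models separate the
elements of $\mathcal H_{<n}$, so this tensor is zero. Thus $a$ is primitive and
lies in $\LY/\I$, contrary to Result I. Therefore \emph{every polynomial identity
between $V$ and $Z$ that holds in all models is a consequence of $\I$.}

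\subsection{Connected Green Functions as Hopf Primitives}

\subsubsection{A Recursion Relation for the Primitives}

Let $j\in\R^N$ be a second current, treated as a parameter, and introduce the
multiplication operator
\begin{equation}
T=j\cdot CJ .
\end{equation}
Let $U^{(d)}$ be the homogeneous parts of the interaction, and
$V^{(d)}=U^{(d)}(\partial)$. We work in the free Lie algebra on $Z$, $T$ and the
$V^{(d)}$. For the $\varphi^d$ theory this alphabet has three letters. Give the
letters the \emph{weights} $2$, $1$ and $-d$ respectively, so that an element of
weight $n$ changes the degree in $J$ by $n$. Let $\pi_n$ be the projection on
weight $n$, and $\pi_+=\sum_{n>0}\pi_n$. The Lie polynomial
\begin{equation}
X=\sum_d\sum_{i+n\leq d}X^{(d)}_{in},\qquad
X^{(d)}_{in}=\frac1{i!\,n!}\big[[V^{(d)},Z]_i,T\big]_n, \label{X}
\end{equation}
acts as $e^{-Z-T}Ve^{Z+T}=U(\partial+CJ+Cj)$. Translating $J$ in (\ref{psi})
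therefore gives
\begin{equation}
\sum_{k\geq1}\lambda^k\psi_k[J+j]=\ln\big(e^{\lambda X}\cdot1\big). \label{shift}
\end{equation}

We now factorize $e^{\lambda X}$ according to the sign of the weight. The method
is that of Adler, Kostant and Symes for Lax equations \cite{symes}. Flows of the
same type are used to block-diagonalize many-body Hamiltonians \cite{mielke,ku}.
Define Lie polynomials $M_k$ by
\begin{equation}
M_1=X,\qquad M_{k+1}=\frac1k\sum_{i=1}^k\big[M_i,\pi_+M_{k+1-i}\big]. \label{rec}
\end{equation}
Then $M=\sum_k\lambda^{k-1}M_k$ satisfies $\dot M=[M,\pi_+M]$, where the dot is
$d/d\lambda$. Let $g_+$ and $g_-$ be the formal series, with coefficients in the
free associative algebra, determined by
\begin{equation}
\dot g_+=g_+\,\pi_+M,\qquad \dot g_-=(M-\pi_+M)\,g_-,\qquad g_\pm(0)=1 . \label{gpm}
\end{equation}
The derivative of $g_+Mg_+^{-1}$ is $g_+([\pi_+M,M]+\dot M)g_+^{-1}=0$, so
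$g_+M=Xg_+$. The derivative of $g_+g_-$ is then $g_+Mg_-=Xg_+g_-$, and hence
\begin{equation}
e^{\lambda X}=g_+g_- .
\end{equation}

The series $g_-$ contains no positive weights, so $\zeta(\lambda)=g_-\cdot1$ is
independent of $J$. Elements of negative weight annihilate constants, and
(\ref{gpm}) gives $\dot\zeta=\zeta\,(\pi_0M)\cdot1$. Equation (\ref{shift}) now
reads
\begin{equation}
\sum_{k\geq1}\lambda^k\psi_k[J+j]
=\sum_{k\geq1}\frac{\lambda^k}{k}\,(\pi_0M_k)\cdot1+\ln(g_+\cdot1). \label{split}
\end{equation}
Since $g_+-1$ contains only positive weights, the last term vanishes at $J=0$. We
have obtained\\

\noindent\textbf{Result II.} \emph{The Lie polynomials $\Psi_k=\frac1k\pi_0M_k$
generated by (\ref{X}) and (\ref{rec}) are Hopf primitives with rational
coefficients, and in every model}
\begin{equation}
\Psi_k\cdot1=\psi_k[j],\qquad k\geq1 . \label{main}
\end{equation}
\hfill$\square$\\

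In other words, $\psi_k[j]$ is the eigenvalue of a primitive on the constant
function. No evaluation takes place inside the commutators. In the $\varphi^d$
theory, a Hall tree of $\Psi_k$ with $m$ leaves $Z$ and $E$ leaves $T$ has
$2m+E=dk$, and it contributes to the Green function with $E$ legs and $m-k+1$
loops.

\subsubsection{The Two-Letter Alphabet}

We now ask when the letter $T$ can be avoided. Fix $d\geq3$, and let
$\psi_k^{(E)}$ be the part of $\psi_k$ of degree $E$ in $J$ in the $\varphi^d$
theory. Its diagrams have $L$ loops, where
\begin{equation}
E=(d-2)k+2-2L . \label{euler}
\end{equation}
We consider integers $k\geq1$ and $E,L\geq0$ related in this way. We say that
$\psi_k^{(E)}$ is \emph{primitive in two letters} if there is a $P\in\LY$ with
$P\cdot1=\psi_k^{(E)}$ in every $\varphi^d$ model. This is weaker than asking
that $P$ be the operator of multiplication by $\psi_k^{(E)}$. The value of a
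monomial with $k'$ letters $V$ and $m$ letters $Z$ has degree $m$ in $C$ and
degree $2m-dk'$ in $J$. So $P$ can always be taken homogeneous with $k$ letters
$V$, and $\psi_k$ is the value of an element of $\LY$ only if each of its parts
is.\\

There are three cases in which $P$ exists. For $k=1$ we have
$\psi_1=\sum_{i\leq d}V_i\cdot1$ by (\ref{psi}).

Next let $\delta=\gcd(d,2)$, and put $T=0$ and $j=0$ in
(\ref{X})--(\ref{split}). All weights are now multiples of $\delta$. The part of
$\ln(g_+\cdot1)$ of degree $\delta$ is therefore $(\pi_\delta g_+)\cdot1$, and
(\ref{gpm}) gives $\pi_\delta\dot g_+=\pi_\delta M$. From (\ref{split}) we get
\begin{equation}
\psi_k^{(E)}=\frac1k\big(\pi_EM_k|_{T=0}\big)\cdot1
\qquad\text{for } E=0 \text{ and } E=\delta . \label{few}
\end{equation}
By (\ref{euler}) these are the only possible values of $E\leq\delta$.

Finally let $L=0$. Denote by $\tau_k$ the part of $\psi_k$ of the highest degree
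$(d-2)k+2$, and put $\tau_0=Z$. The series $\Phi=\ln W$ obeys
$\dot\Phi=e^{-\Phi}Ve^{\Phi}\cdot1$. The right side is a sum of terms in which
$d$ derivatives are distributed over $n\leq d$ factors $\Phi$. At order
$\lambda^k$ such a term has degree at most $(d-2)k+2n-d$, which reaches the
degree of $\tau_{k+1}$ only for $n=d$. So
\begin{equation}
\begin{split}
\tau_{k+1}&=\frac1{(k+1)\,d!}\sum_{k_1+\dots+k_d=k}\;\sum_\mu
\partial_\mu\tau_{k_1}\cdots\partial_\mu\tau_{k_d}\\
&=\frac1{(k+1)\,d!}\sum_{k_1+\dots+k_d=k}[\dots[[V,\tau_{k_1}],\tau_{k_2}],\dots,\tau_{k_d}].
\end{split}\label{tree}
\end{equation}
This is the usual Hamilton-Jacobi recursion for tree diagrams. The second line is
an identity between operators, and it shows by induction that each $\tau_k$ is a
Lie polynomial in $V$ and $Z$.\\

Let us prove that there are no other cases. Suppose that $k\geq2$, $L\geq1$,
$E>\delta$, and that $P$ exists. Comparing (\ref{conn}) and (\ref{cP}) by means
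of $(\ast)$, we find that $c_P(G)=\chi(G)$ for every diagram with $E$ legs and
$k$ vertices of valence $d$. By the formula for $c_P$, we reach a contradiction if
we find a linear combination $\rho$ of such diagrams with
\begin{equation}
w_\sigma(\rho)=0\ \text{ for all }\sigma,\qquad \chi(\rho)\neq0 . \label{obs}
\end{equation}
Our combinations are analogues of the cyclic inclusion-exclusion relations of
F\'eray \cite{feray}, arranged so as to preserve every valence. By (\ref{w}) the
binomial
\begin{equation}
e_{a|bc}=x_{ab}\,y_c-x_{ac}\,y_b \label{e}
\end{equation}
is annihilated by $w_\sigma$ whenever $\sigma(a)\leq\sigma(b)$ and
$\sigma(a)\leq\sigma(c)$. Since one of the vertices $1$, $2$ precedes the other,
every $w_\sigma$ annihilates
\begin{equation}
e_{1|21}\,e_{2|12}=x_{12}^2y_1y_2-x_{12}x_{22}y_1^2-x_{12}x_{11}y_2^2
+x_{11}x_{22}y_1y_2 . \label{four}
\end{equation}
Each of these four terms has two legs, and valence $3$ at both vertices.

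Assume first that $d\geq4$ or $k=2$. Start from the path
$x_{23}x_{34}\cdots x_{k-1,k}$, which has no lines if $k=2$. Add legs until the
vertices $1$ and $2$ have valence $d-3$ and all the others have valence $d$. This
diagram has $(d-2)k-2$ legs and two components, $\{1\}$ and $\{2,\dots,k\}$. Now
repeatedly join two legs of the same component into a line. This can be continued
until each component has at most one leg. If $d$ is odd, the vertex $1$ starts
with an even number of legs and ends with none. So the number of legs can be
lowered in steps of two until it is at most $2$ for even $d$, and at most $1$ for
odd $d$. Since $L\geq1$ and $E>\delta$, equation (\ref{euler}) shows that the
process passes through a diagram $H$ with exactly $E-2$ legs. Take
$\rho=e_{1|21}e_{2|12}H$. Its first three terms are connected and the fourth is
not, so
\[
\chi(\rho)=1-1-1+0=-1 ,
\]
and (\ref{obs}) holds.

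There remains the case $d=3$, $k\geq3$. Here we replace $e_{1|21}$ by the
combination obtained by inserting the vertex $3$ on each of its lines and legs in
turn,
\begin{equation}
f=x_{13}x_{23}y_1-x_{13}^2y_2+x_{12}x_{13}y_3-x_{11}x_{23}y_3 .
\end{equation}
If $\sigma(1)<\sigma(2)$, then $w_\sigma$ identifies $x_{12}$ with $y_2$ and
$x_{11}$ with $y_1$, so that
\[
w_\sigma(f)=w_\sigma(x_{13}-y_3)\;w_\sigma(x_{23}y_1-x_{13}y_2).
\]
The first factor vanishes if $\sigma(3)>\sigma(1)$, and the second if
$\sigma(3)<\sigma(1)$. Hence every $w_\sigma$ annihilates
$f\,e_{2|12}=f\,(x_{12}y_2-x_{22}y_1)$. The terms of this product have two legs
and valences $3,3,2$ at the vertices $1,2,3$.

Add legs to the path $x_{34}\cdots x_{k-1,k}$ until the vertex $3$ has valence
$1$ and the vertices $4,\dots,k$ have valence $3$. There are then $k-2$ legs, and
joining $L-1$ pairs of them gives a diagram $H$ with $E-2$ legs. Take
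$\rho=f\,e_{2|12}H$. All four terms of $f\,x_{12}y_2H$ are connected, and their
signs add up to zero. In $f\,x_{22}y_1H$ only the first and third terms are
connected. Thus $\chi(\rho)=-2$, and (\ref{obs}) holds again. This completes the
proof of\\

\noindent\textbf{Result III.} \emph{In the $\varphi^d$ theory, $d\geq3$, the
connected function with $k$ vertices, $L$ loops and $E$ legs is primitive in two
letters if and only if}
\begin{equation}
k=1,\qquad\text{or}\qquad L=0,\qquad\text{or}\qquad E\leq\gcd(d,2).
\end{equation}
\emph{In particular, for $k\geq2$ no element of $\LY$ has the value $\psi_k$ in
all $\varphi^d$ models.}\hfill$\square$

\subsubsection{The $\varphi^4$ Theory}

For $d=4$ and $k=2$ the Hall trees that act nontrivially are, up to factors, the
brackets $[V_i,V_{i'}]$ with $0\leq i<i'\leq4$. Formula (\ref{few}) gives
\begin{equation}
\psi_2^{(0)}=\tfrac12\big([V_0,V_4]+[V_1,V_3]\big)\cdot1,\qquad
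\psi_2^{(2)}=\tfrac12\big([V_1,V_4]+[V_2,V_3]\big)\cdot1 .
\end{equation}
With four legs there are two connected diagrams, with amplitudes
\[
A_1=\sum_{\mu,\nu}u_\mu^2\,C_{\mu\nu}^2\,u_\nu^2,\qquad
A_2=\sum_{\mu,\nu}u_\mu\,C_{\mu\mu}C_{\mu\nu}\,u_\nu^3 ,
\]
but only one such Hall tree, $[V_2,V_4]$. From (\ref{conn}) and (\ref{cP}),
\begin{equation}
\psi_2^{(4)}=\frac{A_1}{16}+\frac{A_2}{12},\qquad
\frac12[V_2,V_4]\cdot1=\frac{A_1}{16}+\frac{A_2}{24}. \label{ex}
\end{equation}
The first expression agrees with the one given in \cite{rvq}, and it is not a
multiple of the second. With the third letter, (\ref{main}) gives instead
\begin{equation}
\psi_2^{(4)}[j]=\tfrac12\big([X_{02},X_{22}]+[X_{11},X_{13}]+[X_{03},X_{21}]\big)\cdot1 ,
\end{equation}
where $X_{in}=X^{(4)}_{in}$. The three terms contribute $A_1/16$, $A_2/24$ and
$A_2/24$, now with $u=Cj$.

The mismatch in (\ref{ex}) is already present for a single propagator in four
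dimensions, such as $\hat C(p)=e^{-p^2/\Lambda^2}/(p^2+m^2)$. Up to positive
constants, the amputated kernels of $A_1$ and $A_2$ are
$\sum_{i=2}^4(\hat C*\hat C)(p_1+p_i)$ and $\sum_{i=1}^4\hat C(p_i)$. When
$p_1=-p_2$ and $p_3=-p_4$ become large, the first stays above
$(\hat C*\hat C)(0)>0$, while the second is positive and tends to zero. So they
are not proportional.

Nor does the obstruction disappear if all diagrams with a line from a vertex to
itself are discarded. Consider
$\rho_0=e_{1|24}\,e_{2|13}\,e_{3|42}\,e_{4|31}$, which contains no such line and
has valence $3$ at each vertex. Every $w_\sigma$ annihilates the factor that
belongs to the earliest vertex. The coefficients of $\rho_0$ add up to zero, and
its disconnected part is
\[
\big(x_{12}^2x_{34}^2+x_{14}^2x_{23}^2\big)\,y_1y_2y_3y_4 .
\]
Multiplying $\rho_0$ by $y_1y_2y_3y_4$, $x_{12}y_3y_4$ or $x_{12}x_{34}$
therefore gives $\chi=-2$, $-1$ or $-1$. These are solutions of (\ref{obs}) with
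four vertices and one, two or three loops.

\section{Discussion}

The idea of \cite{rvq}, that connected functionals can be generated as Hopf
primitives before any diagram is drawn, is realized at all orders by
(\ref{rec}) and (\ref{main}). The role of the extra letter is simple. With two
letters, $Z$ has to produce both the internal lines and the external legs, and
relations such as (\ref{four}) then tie the coefficients of connected diagrams to
those of disconnected ones. The letter $T$ turns each leg into a source, so that
every Green function becomes a vacuum quantity. The other sense in which the
$\psi_k$ are primitive in \cite{rvq}, as power sums in a commutative Hopf algebra
of symmetric functionals, is not affected by Result III.\\

Result I also has a consequence outside field theory. The error of a splitting
method for the Hamiltonian $\frac12p\cdot p+U(q)$, or for the Schr\"odinger
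equation, is described by a Lie series in the kinetic and potential energies. The
vanishing of its coefficients in a basis of $\LY/\I$, up to a given order, is
sufficient for the method to have that formal order. By Result I it is also
necessary, if the method is to have that order for all potentials in all
dimensions.\\

We close with what has not been settled. Result I concerns identities valid for
all interactions. For a fixed degree $d$ there are further ones, starting with
$V_{d+1}=0$, and such identities have been used to construct integrators for
cubic and quartic potentials \cite{esc}. We have not determined them all. Our
induction does not apply there, since it needs test potentials of arbitrarily
high degree. Also, all our statements are made at fixed regularization. The
factorization $e^{\lambda X}=g_+g_-$ is a Birkhoff decomposition with respect to
the weight, while that of \cite{ck} is taken with respect to the order of the
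pole in the regulator. It would be interesting to know whether the two can be
combined into a recursion for renormalized primitives.

\begin{thebibliography}{99}

\bibitem{kreimer} D. Kreimer, On the Hopf algebra structure of perturbative
quantum field theories, Adv. Theor. Math. Phys. {\bf 2} (1998) 303.

\bibitem{ck} A. Connes and D. Kreimer, Renormalization in quantum field theory
and the Riemann-Hilbert problem I, Commun. Math. Phys. {\bf 210} (2000) 249.

\bibitem{rvq} M. Rosenbaum, J. D. Vergara and H. Quevedo, Hopf algebra primitives
in perturbation quantum field theory, arXiv:hep-th/0302173.

\bibitem{kleinert} H. Kleinert, A. Pelster, B. Kastening and M. Bachmann,
Recursive graphical construction of Feynman diagrams and their multiplicities in
$\phi^4$- and in $\phi^2A$-theory, arXiv:hep-th/9907168.

\bibitem{mo} \^A. Mestre and R. Oeckl, Generating loop graphs via Hopf algebra in
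quantum field theory, arXiv:math-ph/0607036.

\bibitem{brand} A. Brandhuber, G. R. Brown, P. Pichini, G. Travaglini and
P. Vives Matasan, The Magnus expansion in relativistic quantum field theory,
JHEP {\bf 07} (2026) 151, arXiv:2512.05017.

\bibitem{guo} L. Guo, J.-H. Kim, J.-W. Kim, S. Kim, S. Lee and J.-R. Li, A Hopf
algebraic theory of the quantum Magnusian, arXiv:2609.33587.

\bibitem{mm} R. I. McLachlan and A. Murua, The Lie algebra of classical
mechanics, J. Comput. Dyn. {\bf 6} (2019) 345, arXiv:1905.07554.

\bibitem{mr} R. I. McLachlan and B. Ryland, The algebraic entropy of classical
mechanics, J. Math. Phys. {\bf 44} (2003) 3071.

\bibitem{reut} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press,
1993.

\bibitem{khor} A. Khoroshkin, PBW property for associative universal enveloping
algebras over an operad, arXiv:1807.05873.

\bibitem{du} V. Dotsenko and U. Umirbaev, An effective criterion for
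Nielsen-Schreier varieties, arXiv:2205.05364.

\bibitem{symes} W. W. Symes, Systems of Toda type, inverse spectral problems, and
representation theory, Invent. Math. {\bf 59} (1980) 13.

\bibitem{mielke} A. Mielke, Flow equations for band-matrices, Eur. Phys. J. B
{\bf 5} (1998) 605.

\bibitem{ku} C. Knetter and G. S. Uhrig, Perturbation theory by flow equations:
dimerized and frustrated $S=1/2$ chain, Eur. Phys. J. B {\bf 13} (2000) 209.

\bibitem{feray} V. F\'eray, Cyclic inclusion-exclusion, arXiv:1410.1772.

\bibitem{esc} A. Escorihuela-Tom\`as, Efficient symplectic integrators for cubic
and quartic potentials, arXiv:2605.06975.

\end{thebibliography}
\end{document}
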